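\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\def\acts{\curvearrowright}
\def\fintyp{\mathscr{U}_{\rm fin}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\sH{\mathcal{H}}
\def\EE{\mathsf{E}}
\def\ro{\varrho}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Popa's Cocycle Superrigidity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Popa's Cocycle Superrigidity Theorem, in a relative
form and for locally compact groups. The cocycle is untwisted in one step, inside
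the given target group, by applying weak mixing to a space of orbits.
For w-normal rigid subgroups we also remove the symmetry that Popa requires of
the deformation. We do not obtain every case of Furman's formulation of the
theorem. The missing cases are listed; Furman's argument for them
rests on a local rigidity statement to which we give a counterexample.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

Sorin Popa \cite{Popa} discovered that for many actions of rigid groups, all
measurable cocycles come from homomorphisms. The best known instance is the following.

\begin{thm}[{\bf Cocycle Superrigidity, Bernoulli Case}]\label{T:special}
Let a countable group $\Gamma$ with property (T) act on a countable set $I$ without
finite orbits. Then every measurable cocycle of the shift
$\Gamma\acts(X_0,\mu_0)^I$ with values in a countable group is cohomologous to a
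homomorphism.
\end{thm}

Furman \cite[Theorem 1.3]{Furman} stated a version of the general theorem for
locally compact groups, for extensions, and with a weaker deformation hypothesis.
This paper has two aims:
\begin{enumerate}
\item To prove the theorem, for locally compact groups and extensions, with fewer
steps than the existing proofs. Under Popa's deformation hypothesis the whole
argument is Sections~\ref{S:prelim}, \ref{S:cohom} and~\ref{SS:I}.
\item To prove it, as far as we can, under Furman's weaker hypothesis
(Sections~\ref{SS:II} and~\ref{SS:III}).
\end{enumerate}

\subsection{The statement}
Let $G$ be a locally compact second countable (l.c.s.c.) group, $H<G$ a closed
subgroup, and $(X,\mu)\to(Y,\nu)$ an extension of probability measure preserving
(p.m.p.) $G$-actions. The \emph{absolute case} is the one where $Y$ is a point.
We write $X^n_Y$ for the $n$-fold fibered product, and $C$ for the centralizer of
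$G$ in $\Aut(X^2_Y)$, with the weak topology.

\begin{description}
\item[w-normal and wq-normal subgroups]
Consider well ordered chains $H=H_0<\dots<H_\eta=G$ of closed subgroups, and put
$H'_j=\bigcup_{i<j}H_i$ for $j>0$. The group $H$ is \emph{w-normal} if for some chain each
$H'_j$ is normal in $H_j$. A non-compact $H$ is \emph{wq-normal} if for some chain
each $H_j$ is generated by elements $g$ with $H'_j\cap g^{-1}H'_jg$ not precompact.

\item[groups of finite type]
The class $\fintyp$ consists of the Polish groups isomorphic to closed subgroups
of the unitary group of a von Neumann algebra with a faithful normal tracial state.

\item[relative property (T)]
$H$ has it in $G$ if a unitary representation of $G$ with almost invariant
vectors always has a non-zero $H$-fixed vector.

\item[weak mixing]
The extension is \emph{weakly mixing for} a subgroup $K<G$ if $K$ is ergodic on $X^2_Y$.

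\item[malleability]
A \emph{twisted flip} is a map $\sigma(x,x')=(Sx',Tx)$, where $S,T\in\Aut(X)$
commute with $G$ and preserve the map to $Y$. The extension is \emph{malleable} if
the identity component of $C$ contains a twisted flip. It is
\emph{fiberwise malleable} if the same holds for the subgroup $C_Y<C$ of elements
preserving the map to $Y$. It is \emph{s-malleable} if there are a continuous
one-parameter group $(\theta_t)$ in $C$ and $J\in C$ such that $\theta_1$ is a twisted
flip, $\theta_tJ=J\theta_{-t}$, and $J$ does not change the first coordinate.
\end{description}
Gaussian actions, which include Bernoulli actions with non-atomic base, are
s-malleable: let $\theta_t$ be the rotation by $\pi t/2$ and $J(x,x')=(x,-x')$.
The same formulas work for skew products with Gaussian fibers.

\begin{thm}[{\bf Cocycle Superrigidity}]\label{T:main}
Let $H$ have relative property (T) in $G$, and let $X\to Y$ be an extension of
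ergodic p.m.p. $G$-actions. Assume {\rm(a)} and one of {\rm(b), (b')}:
\begin{itemize}
\item[{\rm(a)}] the extension is malleable;
\item[{\rm(b)}] $H$ is w-normal, and the extension is weakly mixing for $H$;
\item[{\rm(b')}] $H$ is wq-normal, and the extension is weakly mixing for every
non-precompact subgroup of $G$.
\end{itemize}
Let $L\in\fintyp$, and assume at least one of the following:
\begin{itemize}
\item[{\rm(I)}] the extension is s-malleable;
\item[{\rm(II)}] $L$ is countable or compact;
\item[{\rm(III)}] the extension is fiberwise malleable, and there is a closed subgroup
$G_0<G$ in which $H$ is w-normal and has relative property (T).
\end{itemize}
Then for every measurable cocycle $\alpha:G\times X\to L$ there are a measurable
map $\phi:X\to L$ and a measurable cocycle $\ro:G\times Y\to L$ with
\[
 \alpha(g,x)=\phi(gx)\,\ro(g,y)\,\phi(x)^{-1},
\]
where $y$ is the image of $x$ in $Y$.
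\end{thm}

\subsection{Comparison with Furman's statement}
Theorem 1.3 of \cite{Furman} is the above without (I)--(III).
In the absolute case, (III) is automatic under (b), and also under (b') if $H$ has
property (T). For countable $G$ and trivial $Y$, case (I) is Popa's theorem
\cite[Theorem 0.1]{Popa}. We know of no earlier proof of case (III).

\emph{We do not prove Furman's statement in full.} What remains is the case where
$L$ is neither countable nor compact, the extension is not s-malleable, and either
it is not fiberwise malleable, or only (b') holds and no subgroup $G_0$ as in (III)
exists. We do not know whether the statement is true there.
The proof in \cite{Furman} (we refer to the arXiv version) does not settle it.
That proof uses \cite[Theorem 4.2]{Furman}, according to which nearby cocycles are
cohomologous on $H$. This is proved there for countable $L$, and it is false for general
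$L\in\fintyp$; see Example~\ref{E:counter}.

\subsection{Comparison with earlier proofs}
We keep Popa's strategy of comparing the two lifts of $\alpha$ to $X^2_Y$.
For general $L$, the proofs in \cite{Popa} and \cite{Vaes} pass to the ambient unitary group,
assemble partial isometries into a unitary, and return to $L$ by a separate lemma.
The account in \cite{Furman} starts from a conjugacy between the two lifts,
splits it on $X^3_Y$, and needs the same return lemma and an appendix on continuity.
For other treatments see \cite{Survey}, \cite{PS} and \cite{NV}.

Here these steps are not needed. Intertwiners between the two lifts define a map from
$X$ to a Hilbert space on which $L$ acts. By weak mixing, its values lie on one
$L$-orbit, and the position along the orbit is the map $\phi$
(Theorem~\ref{T:untwist}). An averaged form of property (T) replaces the continuity
argument.

Several ingredients are borrowed. Lemma~\ref{L:basic} is the separability argument of
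\cite[Lemmas 3.1, 3.2]{Furman}, in the form of the relative metric ergodicity of
\cite{BF}. Lemma~\ref{L:promote} adapts \cite[Lemma 3.6]{Popa} and
\cite[Lemma 3.5]{Furman}. The doubling in Section~\ref{SS:I} is Popa's.
Section~\ref{SS:II} follows Hjorth \cite{Hjorth} and Furman.
The vector in Lemma~\ref{L:local} is a square root in the basic construction, as in the
theory of relative amenability \cite{OP}, and its estimate is of the kind proved by
Barnum and Knill \cite{BK}.

\section{Generalities and Preliminaries}\label{S:prelim}

\subsection{Intertwiners}
Probability spaces are standard. Identities involving a group element hold, for each
such element, almost everywhere. For an extension $W\to V$, the letter $v$ denotes the
image of $w$, $\mu_v$ the measure on the fiber $W_v$, and $\EE$ the fiber average.

Realize $L$ as a closed subgroup of the unitary group $U(M)$ of a von Neumann algebra with a
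faithful normal tracial state $\tau$. We may assume that $L$ generates $M$, so that
$L^2(M)$ is separable. The unit ball of $M$, and hence $L$, is complete for
$\|a\|_2=\tau(a^*a)^{1/2}$. The bounded measurable maps $W\to M$ form a von Neumann
algebra $\cM(W)$, whose trace $\int\tau$ is also denoted by $\tau$.
For $\xi\in\cM(W)$ let $\rk\xi$ be the trace of the smallest projection $q$ with
$q\xi=\xi$. We have $\rk\xi=\rk\xi^*=\rk\xi^*\xi$, and
\begin{equation}\label{e:rank}
 \rk\xi\ge1-\|\xi-1\|_2^2
\end{equation}
because $(1-q)(1-\xi)=1-q$.

Write $\alpha_g=\alpha(g,\cdot)$. Two cocycles $\alpha,\beta:G\times W\to L$ define a
measurable, hence continuous, unitary representation $\pi=\pi_{\alpha,\beta}$ of $G$ on
$L^2(W,L^2(M))$:
\[
 (\pi(g^{-1})\xi)(w)=\alpha_g(w)^*\,\xi(gw)\,\beta_g(w).
\]
An \emph{intertwiner} of $(\alpha,\beta)$ is an $H$-fixed element of $\cM(W)$.
Intertwiners can be multiplied, passed to adjoints, and pulled back by $G$-maps.
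When a single cocycle $\alpha$ is given, invariance of an element of $\cM(W)$ refers
to $\pi_{\alpha,\alpha}$.

\subsection{Weak mixing}

\begin{lem}[{\bf Basic}]\label{L:basic}
Let $W\to V$ be weakly mixing for $K$.
\begin{itemize}
\item[{\rm(i)}] A measurable $K$-invariant function $d$ on $W^2_V$, which is a separable
pseudo-metric on each fiber, vanishes a.e.
\item[{\rm(ii)}] Suppose $\Phi\in\cM(W)$ satisfies $\Phi(kw)=A_k(v)\Phi(w)B_k(v)$ for
all $k\in K$, where $A_k,B_k\in\cM(V)$ are contractions. Then $\Phi$ depends only on $v$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By ergodicity $d$ is a.e. constant. Each fiber is a countable union of balls of
diameter less than $\epsilon$, so $\{d<\epsilon\}$ has positive measure for every
$\epsilon>0$. Thus the constant is $0$.

(ii) The function $d(w,w')=\|\Phi(w)-\Phi(w')\|_2$ satisfies $d\circ k\le d$.
Since $k$ preserves the measure, equality holds, and (i) applies.
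\end{proof}

If $X\to Y$ is weakly mixing for $K$, then $K$ is ergodic on every $X^n_Y$. Indeed, for a
bounded invariant function $f$, apply (i) to $\|f(x,\cdot)-f(x',\cdot)\|_2$. This shows
that $f$ does not depend on the first coordinate, nor by symmetry on any other.
Consequently \emph{all coordinate projections $X^n_Y\to X^k_Y$ are weakly mixing for $K$.}

\subsection{Relative property (T)}
We use a theorem of Jolissaint \cite{Jol}: if $H$ has relative property (T) in $G$, then for
every $\epsilon>0$ there are a compact $Q\subset G$ and $\epsilon'>0$ such that, in any
unitary representation, a unit vector moved by less than $\epsilon'$ by all of $Q$ is
within $\epsilon$ of an $H$-fixed vector.

\begin{lem}[{\bf Averaged rigidity}]\label{L:T}
For every $\epsilon>0$ there are a probability measure $m$ on $G$ and $0<\delta<1$ with the
following property. If $\alpha,\beta$ are cocycles over any $W$, and $\xi\in\cM(W)$ satisfies
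\[
 \int\re\ip{\pi_{\alpha,\beta}(g)\xi}{\xi}\,dm(g)>(1-\delta)\|\xi\|_2^2,
\]
then some intertwiner $\xi'$ of $(\alpha,\beta)$ has $\|\xi'-\xi\|_2<\epsilon\|\xi\|_2$.
\end{lem}
\begin{proof}
Take $Q\ni1$ as above for $\epsilon/2$, and a compact neighborhood $U$ of $1$.
Let $m$ be normalized left Haar measure on $QU$. Assume $\|\xi\|_2=1$, and let $\bar\xi$ be
the average of $\pi(g)\xi$ over $U$. For $k\in Q$ the vector $\pi(k)\bar\xi$ is the average
over $kU$, so it is within $(2\delta/m(U))^{1/2}$ of $\xi$. For small $\delta$,
Jolissaint's theorem applies to $\bar\xi/\|\bar\xi\|_2$ and puts $\xi$ within $\epsilon$ of the
$H$-fixed vectors. The nearest one lies in the closed convex hull of $\pi(H)\xi$,
so it is bounded.
\end{proof}

\section{Cohomology of Measurable Cocycles}\label{S:cohom}

In this section $W\to V$ is an extension of $G$-spaces that is weakly mixing for $H$,
and $\alpha:G\times W\to L$ is a cocycle with lifts $\alpha_1,\alpha_2$ to $W^2_V$.
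Let $P=P(\alpha,V)$ be the smallest projection in $\cM(W)$ such that
\[
 P(w)\,\xi(w,w')=\xi(w,w')\qquad\text{for all intertwiners $\xi$ of $(\alpha_1,\alpha_2)$.}
\]
The space of these intertwiners is preserved by $H$, and by left multiplication by
$H$-invariant unitaries of $\cM(W)$. So $P$ is $H$-invariant and commutes with all
$H$-invariant elements. For cases (I) and (II) the reader may assume $P=1$ throughout
this section.

\begin{thm}[{\bf Untwisting}]\label{T:untwist}
There is $\phi\in\cM(W)$ with $\phi\phi^*=P$ such that
\[
 \ro(g,w)=\phi(gw)^*\,\alpha_g(w)\,\phi(w)
\]
depends only on $v$ for every $g\in H$. If $P=1$, then $\phi$ takes values in $L$.
\end{thm}
\begin{proof}
Let $(\xi_n)$ be $\|\cdot\|_2$-dense among the intertwiners of $(\alpha_1,\alpha_2)$ of
operator norm at most $1$. Put
\[
 \Xi(w)=\bigl(2^{-n}\xi_n(w,\cdot)\bigr)_n\in\sH_v=L^2\bigl(\mathbf N\times W_v,L^2(M)\bigr).
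\]
The algebra $M$ acts on $\sH_v$ by left multiplication. For $h\in H$ the formula
$(U_{h,v}\eta)(n,hw')=\eta(n,w')\alpha_h(w')^*$ defines a unitary $\sH_v\to\sH_{hv}$
commuting with $M$, and
\begin{equation}\label{e:equiv}
 \Xi(hw)=\alpha_h(w)\,U_{h,v}\,\Xi(w).
\end{equation}
Hence the distance between $L$-orbits,
\[
 d(w,w')=\inf_{\ell\in L}\|\Xi(w)-\ell\,\Xi(w')\|,
\]
is $H$-invariant. It is measurable because $L$ is separable, so $d=0$ a.e. by
Lemma~\ref{L:basic}(i). By Fubini there is a measurable section $v\mapsto w_v$ with
$d(w,w_v)=0$ for a.e. $w$. Put $\eta_v=\Xi(w_v)$. Using a countable dense subset of $L$,
choose measurable $\ell_i:W\to L$ with $\ell_i(w)\eta_v\to\Xi(w)$.

Let $b(v)=\sum_n\int\eta_v(n,w')\eta_v(n,w')^*\,d\mu_v(w')\in M$, and let $e(v)$ be its
support projection. Since $\|a\eta_v\|=\|a\,b(v)^{1/2}\|_2$, a bounded sequence in $M$
satisfies
\begin{equation}\label{e:faithful}
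 a_i\eta_v\to0\quad\Longleftrightarrow\quad\|a_ie(v)\|_2\to0.
\end{equation}
So $\ell_i(w)e(v)$ is a Cauchy sequence. Its limit $\phi(w)$ satisfies
\[
 \phi(w)^*\phi(w)=e(v),\qquad\Xi(w)=\phi(w)\eta_v.
\]
The smallest projection fixing $\Xi(w)$ is therefore $\phi(w)\phi(w)^*$, which gives
$\phi\phi^*=P$. If $P=1$ then $e=1$, as their traces agree, and
$\phi(w)=\lim\ell_i(w)\in L$.

Finally, multiplying \eqref{e:equiv} by $\phi(hw)^*$ gives
$\ro(h,w)\eta_v=U_{h,v}^{-1}\eta_{hv}$. By \eqref{e:faithful} this equation determines
$\ro(h,w)=\ro(h,w)e(v)$ in terms of $v$.
\end{proof}

\begin{lem}[{\bf From $H$ to $G$}]\label{L:promote}
Suppose that $W\to V$ satisfies {\rm(b)}, or that it satisfies {\rm(b')} and $P=1$.
Then $P$ is $G$-invariant, and $\ro(g,w)$ depends only on $v$ for every $g\in G$.
\end{lem}
\begin{proof}
Let $G_1\supset H$ be the set of $g$ that fix $P$ and for which $\ro(g,\cdot)$ depends only
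on $v$. For $k\in G_1$,
\begin{equation}\label{e:phi}
 \alpha_k(w)\phi(w)=\phi(kw)\ro(k,v),\qquad\phi(kw)^*\alpha_k(w)=\ro(k,v)\phi(w)^*.
\end{equation}
So $\ro(gg',w)=\ro(g,g'w)\ro(g',w)$ whenever $g$ or $g'$ is in $G_1$. Also
$\ro(g^{-1},gw)=\ro(g,w)^*$. Thus $G_1$ is a subgroup. It is closed, by continuity of
$\pi_{\alpha,\alpha}$ and $\pi_{\alpha,1}$.

Suppose that $g$ fixes $P$, that $K$ and $gKg^{-1}$ lie in $G_1$, and that $W\to V$ is weakly
mixing for $K$. Then for $k\in K$
\[
 \ro(g,kw)=\ro(gkg^{-1},gv)\,\ro(g,w)\,\ro(k,v)^*,
\]
and Lemma~\ref{L:basic}(ii) gives $g\in G_1$.

Now argue by transfinite induction along the chain, assuming $H'_j\subset G_1$.
In case (b') every $g$ fixes $P=1$, and we take $K=H'_j\cap g^{-1}H'_jg$ for each generator $g$ of
$H_j$. In case (b) take $K=H'_j$. By \eqref{e:phi}, $\phi(w)\phi(w')^*$ is $K$-fixed, and its
left support is $P(w)$. So $P$ is unchanged if $H$ is replaced by $K$ in its definition,
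and therefore the normalizer of $K$ fixes $P$. In both cases $H_j\subset G_1$.
\end{proof}

\section{Rigidity vs. Deformation}\label{S:rigidity}

We now prove Theorem~\ref{T:main}. In both cases (b) and (b'), $X\to Y$ is weakly mixing for $H$.
By Theorem~\ref{T:untwist} and Lemma~\ref{L:promote}, \emph{it suffices to show that
$P=P(\alpha,Y)$ equals $1$}. The resulting cocycle $\ro$ is jointly measurable on
$G\times Y$, being its own fiber average.

For $t\in C$ define a cocycle over $X^2_Y$ by $\alpha^t(g,z)=\alpha(g,\pr_1tz)$, and write
$\alpha$ for $\alpha^{\rm Id}$. For each $g$ we have $\|\alpha^t_g-\alpha_g\|_2\to0$ as
$t\to{\rm Id}$. Dominated convergence and Lemma~\ref{L:T}, applied to $\xi=1$, give:
\begin{equation}\label{e:near}
\parbox{0.84\textwidth}{for every $\epsilon>0$ and all $t$ close enough to ${\rm Id}$,
there is an intertwiner $\xi$ of $(\alpha,\alpha^t)$ with $\|\xi-1\|_2<\epsilon$.}
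\end{equation}
If $\sigma$ is a twisted flip and $\xi$ intertwines $(\alpha,\alpha^\sigma)$, then
$\xi(x,S^{-1}x')$ intertwines $(\alpha_1,\alpha_2)$. Hence
\begin{equation}\label{e:flip}
 \tau(P)\ge\rk\xi\qquad\text{for every intertwiner $\xi$ of $(\alpha,\alpha^\sigma)$.}
\end{equation}

\subsection{Case (I): s-malleable extensions}\label{SS:I}
Let $\xi$ intertwine $(\alpha,\alpha^{\theta_t})$. Then $\xi'=\xi\circ J$ intertwines
$(\alpha,\alpha^{\theta_{-t}})$, so $(\xi'^*\xi)\circ\theta_t$ intertwines
$(\alpha,\alpha^{\theta_{2t}})$. By Lemma~\ref{L:basic}(ii), $\xi\xi^*$ depends only on the
first coordinate, so $\xi'\xi'^*=\xi\xi^*$. Therefore
\[
 (\xi'^*\xi)^*(\xi'^*\xi)=(\xi^*\xi)^2,
\]
and the new intertwiner has the same rank as $\xi$.

By \eqref{e:near} and \eqref{e:rank} we may start with $t=2^{-n}$ and
$\rk\xi>1-\epsilon^2$. After doubling $n$ times, \eqref{e:flip} gives
$\tau(P)>1-\epsilon^2$. Thus $P=1$. \qed

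\begin{proof}[Proof of Theorem~\ref{T:special}]
Pull $\alpha$ back to $[0,1]^I$ and apply case (I) with $H=G=\Gamma$. The fibered square of
$[0,1]^I\to X_0^I$ is again a shift over $I$, so it is ergodic.
By Lemma~\ref{L:basic}(ii), $\phi$ descends to $X_0^I$.
\end{proof}

\subsection{Case (II): countable and compact targets}\label{SS:II}
The elements $t\in C$ for which $(\alpha,\alpha^t)$ has an intertwiner of full rank form a
subgroup. If it is open, it contains a twisted flip, and $P=1$ by \eqref{e:flip}.

If $L$ is countable, let $M$ be its group von Neumann algebra, so that $L^2(M)=\ell^2(L)$.
Take $\xi$ from \eqref{e:near} with $\epsilon=1/2$. The set of $z$ for which
$\xi(z)\in\ell^2(L)$ has a unique coefficient of largest modulus is $H$-invariant and has
positive measure, so it is conull. The position of this coefficient is an $L$-valued
intertwiner. So the subgroup is open.

If $L$ is compact, the Peter--Weyl theorem lets us take $M$ to be a direct sum of matrix
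algebras, and we treat each summand separately. For $n\times n$ matrices, the rank of
$\xi(z)$ is a.e. constant by ergodicity. By \eqref{e:rank} it is $n$ when $\epsilon^2<1/n$.
Again the subgroup is open. \qed

\subsection{Case (III): deformations without the symmetry}\label{SS:III}
Without $J$, each small step could lose some rank. We find one large projection that
survives all the steps. Since $P$ depends only on $H$, we may replace $G$ by $G_0$ and
assume (b). Fix $m$ and $\delta$ from Lemma~\ref{L:T} for $\epsilon=1$.

\begin{lem}[{\bf Local rigidity on a projection}]\label{L:local}
Let $\gamma$ be a cocycle over an extension $W\to V$, let $q\in\cM(W)$ be a $G$-invariant
projection, and let $u_g\in\cM(V)$ be contractions depending measurably on $g$. If
\[
 \int\re\tau(u_g^*\gamma_gq)\,dm(g)>(1-\delta/2)\,\tau(q),
\]
then $P(\gamma,V)\,q\ne0$.
\end{lem}
\begin{proof}
For $\lambda>0$ put $a=(\EE q+\lambda)^{-1/2}$, $a_g(v)=a(gv)$ and $k_g=\EE(\gamma_gq)$.
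Consider the vector
\[
 \xi(w,w')=q(w)\,a(v)\,q(w')
\]
in $\pi=\pi_{\gamma_1,\gamma_2}$. As $q$ is invariant,
$\pi(g^{-1})\xi=q(w)\gamma_g(w)^*a_g(v)\gamma_g(w')q(w')$. Integrating over $w$ and $w'$ gives
\[
 \ip{\pi(g^{-1})\xi}{\xi}=\tau(a\,k_g^*\,a_g\,k_g)=\|a_g^{1/2}k_ga^{1/2}\|_2^2.
\]
For $g=1$ this shows $\|\xi\|_2^2\le\tau(q)$. Two uses of the Cauchy--Schwarz inequality give
\begin{gather*}
 |\tau(u_g^*\gamma_gq)|=|\tau(u_g^*k_g)|
 \le\|a_g^{1/2}k_ga^{1/2}\|_2\,\|a_g^{-1/2}u_ga^{-1/2}\|_2,\\
 \|a_g^{-1/2}u_ga^{-1/2}\|_2^2=\tau(a_g^{-1}u_ga^{-1}u_g^*)\le\|a^{-1}\|_2^2=\tau(q)+\lambda.
\end{gather*}
Hence, for small $\lambda$,
\[
 \int\ip{\pi(g)\xi}{\xi}\,dm(g)\ge\frac{(1-\delta/2)^2\tau(q)^2}{\tau(q)+\lambda}
 >(1-\delta)\|\xi\|_2^2.
\]
Lemma~\ref{L:T} yields an intertwiner $\xi'$ with $\ip{\xi'}{\xi}\ne0$.
Since $\xi=q\xi$ and $\xi'=P(\gamma,V)\xi'$, the lemma follows.
\end{proof}

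\subsubsection*{The projection}
Fix $\epsilon>0$. By martingale convergence there is a finite partition $\cP$ of $X$ such
that the conditional expectations $u_g$ of $\alpha_g$ on $\cP$ satisfy
$\int\|\alpha_g-u_g\|_2^2\,dm<\epsilon\delta/4$. For projections $q\in\cM(X)$ put
\[
 D(q)=\int\re\tau\bigl((1-u_g^*\alpha_g)q\bigr)\,dm(g).
\]
Then $D$ is non-negative and additive, and $D(1)=\int\|\alpha_g-u_g\|_2^2\,dm$.
Take a maximal orthogonal family of $G$-invariant projections with $D(q)>\delta\tau(q)/4$,
and let $p$ be the complement of their sum. Then $p$ is $G$-invariant, $\tau(p)>1-\epsilon$, and
\begin{equation}\label{e:p}
 D(q)\le\delta\,\tau(q)/4\qquad\text{for all $G$-invariant projections $q\le p$.}
\end{equation}
We will show that $p\le P$, which gives $P=1$.

For measure preserving $G$-maps $f_1,f_2$ from a common space to $X$, write $f_1\sim f_2$ if
$(\alpha\circ f_1,\alpha\circ f_2)$ has an intertwiner $\xi$ with $\xi\xi^*=p\circ f_1$ and
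$\xi^*\xi=p\circ f_2$. This is an equivalence relation, preserved by pull-backs.

For $t\in C_Y$ write $t[x,b]=\pr_1t(x,b)$. For $s,t\in C_Y$ define two maps $X^3_Y\to X$ by
\[
 f(x,b,c)=t[s[x,b],c],\qquad f_0(x,b,c)=t[x,c].
\]
Each is $\pr_1$ composed with an automorphism of $X^3_Y$ that commutes with $G$ and depends
continuously on $(t,s)$. Let $\Delta(t,s)$ be the measure of the set where $f$ and $f_0$ lie
in different atoms of $\cP$. Then $\Delta$ is continuous and $\Delta(t,{\rm Id})=0$.

\begin{clm}
If $\Delta(t,s)<\delta/8$, then $f(x,b,c)\sim f(x,b',c)$ on $X^4_Y$.
\end{clm}
\begin{proof}
Let $W=X^3_Y\to V=X^2_Y$ be the map forgetting $b$. Put $\gamma=\alpha\circ f$ and
$P'=P(\gamma,V)$. The projection $P'$ commutes with $p\circ f$, and it is $G$-invariant by
Lemma~\ref{L:promote}. So $q=(p\circ f)(1-P')$ is a $G$-invariant projection.
Lemma~\ref{L:basic}(ii), applied to $f:W\to X$, gives $q=q_0\circ f$ with $q_0\le p$ a
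$G$-invariant projection.

By ergodicity $\tau(q(w))$ does not depend on $w$. So replacing $u_g\circ f$ by $u_g\circ f_0$
changes $\tau((u_g\circ f)^*\gamma_gq)$ by at most $2\Delta(t,s)\tau(q)$. If $q\neq0$, then
\eqref{e:p} shows that Lemma~\ref{L:local} applies to the contractions
$u_g\circ f_0\in\cM(V)$. It gives $P'q\ne0$, which is absurd. Thus $p\circ f\le P'$.

Take $\phi$ from Theorem~\ref{T:untwist} for $\gamma$. By \eqref{e:phi} and
Lemma~\ref{L:basic}(ii), the projection $p'=\phi^*(p\circ f)\phi$ depends only on $v$. Then
\[
 p(f(w))\,\phi(w)\phi(w')^*=\phi(w)\,p'(v)\,\phi(w')^*
\]
is the required intertwiner.
\end{proof}

\subsubsection*{Connectedness}
Call $t\in C_Y$ \emph{good} if $t[x,b]\sim t[x,b']$ on $X^3_Y$. The identity is good.
If $t$ is good and $\Delta(t,s)<\delta/8$, then on $X^4_Y$
\[
 (ts)[x,b]\ \sim\ t[s[x,b],c]\ \sim\ t[s[x,b'],c]\ \sim\ (ts)[x,b'].
\]
The middle relation is the Claim. The outer ones hold because $t$ is good: they only replace
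the second argument of $t$ by the conditionally independent variable $c$.
By Lemma~\ref{L:basic}(ii) the resulting intertwiner does not depend on $c$, so $ts$ is good.

Every point of $C_Y$ has a neighborhood in which $\Delta(t,t^{-1}t')<\delta/8$ for all
$t,t'$. So the set of good elements is open and closed, and it contains a twisted flip.
This means that $Sb\sim Sb'$ on $X^3_Y$. By Lemma~\ref{L:basic}(ii) the intertwiner does not
depend on $x$. Hence $b\sim b'$ on $X^2_Y$, and $p\le P$.
Theorem~\ref{T:main} is proved. \qed

\section{Appendix}

For general $L\in\fintyp$, a connected group in the centralizer can move the cohomology
class of a cocycle, even when $H=G$ has property (T). The following example contradicts
\cite[Theorem 4.2]{Furman}. It is not a counterexample to cocycle superrigidity for
malleable actions.

\begin{exmp}[{\bf Failure of local rigidity}]\label{E:counter}
The group $\Gamma={\rm SO}_5(\mathbf Z[1/5])$ has property (T) and is dense in
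$K={\rm SO}(5)$ \cite{Margulis}. Since $K$ is connected with trivial center, the non-trivial
conjugacy classes of $\Gamma$ are infinite. Let $\Gamma$ act on $K$ by left translations, and
let $N=L^\infty(K)\rtimes\Gamma$, a ${\rm II}_1$ factor with canonical unitaries $u_g$.

Fix $B\subset K$ of measure $1/2$ and put $q(z)=1_{zB}\in N$, so that
$u_gq(z)u_g^*=q(gz)$. Projections of equal trace are conjugate in $N$, so we can choose
unitaries $w(z)$ measurably with $w(z)q(z)w(z)^*=q(1)$. Then
\[
 \alpha(g,z)=w(gz)\,u_g\,w(z)^*q(1)
\]
is a cocycle with values in $L=U(q(1)Nq(1))\in\fintyp$. The cocycles
$\alpha^t(g,z)=\alpha(g,zt)$ depend continuously on $t\in K$.

Suppose that $\phi:K\to L$ conjugates $\alpha^t$ to $\alpha$. Then
$\xi(z)=w(z)^*\phi(z)w(zt)$ satisfies
\[
 \xi(gz)=u_g\xi(z)u_g^*,\qquad\xi(z)\xi(z)^*=q(z),\qquad\xi(z)^*\xi(z)=q(zt).
\]
Write $\xi(z)=\sum_k\xi_k(z)u_k$. The summable function
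$k\mapsto\int\|\xi_k(z)\|_2^2\,dz$ is constant on conjugacy classes, so $\xi_k=0$ for $k\ne1$.
Thus $\xi(z)$ lies in the abelian algebra $L^\infty(K)$, and $q(z)=q(zt)$.
This forces $tB=B$ up to null sets. The stabilizer of $B$ is a proper subgroup of the
connected group $K$, so there are $t$ arbitrarily close to $1$ with $\alpha^t$ not
cohomologous to $\alpha$.
\end{exmp}

\end{document}
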